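\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Real}{\textup{\textsc{\#Realizations}}}
\newcommand{\Rd}{\mathrm{Rd}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\Lf}{\mathrm{Lf}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\NAND}{\mathrm{NAND}}

\title{Counting the Elections of a Position Matrix:\\ A Cubic Exponent and the Full Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the time needed to count the elections that have a given position matrix. Boehmer et al.\ proved that this problem is \#P-complete for three voters. We determine its exponential complexity across all numbers $m$ of candidates and $n\ge3$ of voters. Let $E=m^2\log(1+\min(n,m!)/m)$. Dynamic programming takes time $2^{O(E)}$, up to a factor polynomial in the input length. We show that, under the weak counting exponential time hypothesis, the exponent cannot be lowered to $E^{1-\varepsilon}$ in any range of the parameters. In terms of the candidates alone, the optimal exponent is thus $m^{3\pm o(1)}$. The lower bound rests on an unconditional deterministic reduction, which counts the satisfying assignments of a circuit with $\Omega(E/\log m)$ gates using matrices with at most $m$ candidates and $n$ voters.
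\end{abstract}

\section{Introduction}

The position matrix of an election records how often each candidate is ranked first, second, and so on. Maps of elections \cite{map,compass} compare elections through these matrices only, so it is natural to ask how many elections share a given matrix. Boehmer, Cai, Faliszewski, Fan, Janeczko, Kaczmarczyk, and W\k{a}s \cite[Theorem~1]{source} named this problem \Real{} and proved that it is \#P-complete already for three voters. Their proof builds on the work of Cai, Guo, and Williams \cite{cgw} on counting edge colorings.

That theorem accounts for only a small part of the apparent difficulty. With three voters and $m$ candidates, exhaustive search takes time $2^{O(m)}$. In the experiments of \cite{source}, however, voters outnumber candidates, and then dynamic programming takes time exponential in $m^2$ or more. Matrices with many voters leave much freedom, and one of their elections is easy to find \cite{compass}, so one might hope to count these elections much faster. We show that this is unlikely.

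We have two main results. First, we show that position matrices can encode large Boolean circuits, in a way that lets us recover the number of satisfying assignments (Theorem~\ref{thm:reduction}). This result needs no hypothesis. The size of the circuits is within a factor $O(\log m)$ of the exponent of dynamic programming, and within a constant factor if $n\le m^{1-\Omega(1)}$; see Table~\ref{tab}. With sufficiently many voters, $m$ candidates encode $\Omega(m^3)$ gates, although the matrix has only $m^2$ entries.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
number of voters & exponent of the algorithm & gates encoded\\
\midrule
$m^{\xi}$, $0<\xi<1$ & $m^{1+\xi}$ & $m^{1+\xi}$\\
$m$ & $m^2$ & $m^2/\log m$\\
$m^{\xi}$, $\xi>1$ & $m^2\log m$ & $m^2$\\
$2^{m^{\xi}}$, $0<\xi\le1$ & $m^{2+\xi}$ & $m^{2+\xi}/\log m$\\
$m!$ or more & $m^3\log m$ & $m^3$\\
\bottomrule
\end{tabular}
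\caption{The bounds for $m$ candidates, up to constant factors.}\label{tab}
\end{table}

Second, we deduce that dynamic programming is essentially optimal, from three voters up to arbitrarily many (Theorem~\ref{thm:main}). Refutations of the exponential time hypothesis and of its counting version have recently been announced \cite{openai,claude,ring}, and we assume neither. We use Weak \#ETH \cite{sh}, which only forbids counting the satisfying assignments of 3-CNF formulas with $N$ variables in time $2^{N^{1-\varepsilon}}$. For $n\le m$ we show that this assumption is also necessary.

The algorithmic side is standard. Indeed, \Real{} counts the solutions of an integer program with $m^2$ equations and $m!$ variables; see Dadush et al.\ \cite{dadush} for recent work on such counting problems. The closest lower bounds that we know of are those of Knop, Pilipczuk, and Wrochna \cite{kpw} for integer programs with few constraints, and of Kowalik and Soca{\l}a \cite{ks} for list edge coloring. They store a formula with the help of the constraint matrix or of the lists. In our problem the constraint matrix is fixed, there are no lists, and the voters are anonymous. We credit the other tools where we use them.

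\section{Preliminaries}

We put $[k]=\{0,\dots,k-1\}$ and take logarithms to base two. By $X\oplus X'$ we denote the block-diagonal matrix with blocks $X$ and $X'$. All algorithms are deterministic.

\subsection{Position Matrices and Weighted Voters}

We identify a \emph{vote} over $m$ candidates with an $m\times m$ permutation matrix, whose rows are positions and whose columns are candidates. An \emph{election} is a multiset of votes, and it \emph{realizes} their sum. A \emph{position matrix} with $m$ candidates and $n$ voters is a nonnegative integer $m\times m$ matrix with all row and column sums equal to $n$. In \Real{} we are given such a matrix $X$, in binary, and we seek the number $R(X)$ of elections that realize it.

We also need a weighted variant. For positive integers $K=(K_1,\dots,K_\tau)$, let $W(X;K)$ be the number of ordered tuples $(P_1,\dots,P_\tau)$ of votes with $\sum_tK_tP_t=X$.

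\begin{example}
Let $X=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)\oplus\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. One of the three voters swaps the first two candidates, and one swaps the last two. These voters either coincide or not, so $R(X)=2$. On the other hand, $W(X;(2,1))=1$.
\end{example}

\subsection{Circuits}

Our circuits consist of NAND gates of fan-in two. Each input feeds some gate, and one gate is the output. We write $\#C$ for the number of inputs that a circuit $C$ accepts.

\begin{definition}
\emph{Weak \#ETH} states that there is no $\varepsilon>0$ for which the satisfying assignments of 3-CNF formulas with $N$ variables can be counted in time $O(2^{N^{1-\varepsilon}})$.
\end{definition}

The hypothesis is unchanged if $N$ counts variables and clauses together \cite[Corollary~2.3]{sh}. By the usual linear-size translations, it is thus equivalent to the same statement about computing $\#C$ for circuits with $N$ gates. We only use this last form.

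\section{Counting Elections}

For $m\ge2$ and $n\ge1$, let
\[
E(m,n)=m^2\log\Bigl(1+\frac{\min(n,m!)}{m}\Bigr),\qquad
L(m,n)=E(m,n)\cdot\frac{\log(2+m/n)}{\log m}.
\]
Note that $m\le E(m,n)\le 2mn$ and $E(m,n)=O(m^3\log m)$. We call an integer function $\nu(m)$, $m\ge3$, \emph{regular} if $3\le\nu(m)\le m!$, it is computable in time $m^{O(1)}$, and $E(m+1,\nu(m+1))=O(E(m,\nu(m)))$. After rounding and truncation, this covers all constants from three on and the functions in Table~\ref{tab} with rational $\xi$.

\begin{theorem}\label{thm:main}
\textup{(a)} \Real{} can be solved in time $2^{O(E(m,n))}(\log 2n)^{O(1)}$.

\textup{(b)} Assume Weak \#ETH, let $\nu$ be regular, and let $\varepsilon>0$. Then no algorithm solves, for every $m$, all instances with at most $m$ candidates and at most $\nu(m)$ voters in time $2^{O(E(m,\nu(m))^{1-\varepsilon})}$.
\end{theorem}

Taking $\nu(m)=m!$, we see that time $2^{O(m^3\log m)}(\log 2n)^{O(1)}$ suffices, whereas under Weak \#ETH even $2^{O(m^{3-\varepsilon})}n^{O(1)}$ does not. The core of the proof is the next theorem, which we establish in Section~\ref{sec:encoding}.

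\begin{theorem}\label{thm:reduction}
There are positive constants $c_0,m_0,n_0$ and an algorithm with an oracle for \Real{} that does the following. Given $m\ge m_0$, $n_0\le n\le m!$, and a circuit $C$ with at most $c_0L(m,n)$ gates, it computes $\#C$ in time
\[
2^{O(m\log n+\log^{5/2}n)}.
\]
Each of its queries has at most $m$ candidates and at most $n$ voters.
\end{theorem}

\subsection{Preparing for the Proof of Theorem~\ref{thm:main}}

When there are very few voters, the above reduction is too slow for our purposes. For this case we use Curticapean's block interpolation \cite{block}.

\begin{proposition}\label{prop:three}
Given a circuit $C$ with $N$ gates and an integer $1\le k\le N$, one can compute $\#C$ in time $(k+1)^{O(N/k)}N^{O(1)}$, using \Real{} queries with $O(kN)$ candidates and three voters.
\end{proposition}

For $k=N$ this recovers the \#P-hardness result of \cite{source}.

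\begin{proof}
We first pass to vertex colorings in the standard way. Take a triangle on vertices \emph{true}, \emph{false}, and \emph{neutral}. Add a vertex for each wire of $C$ and join it to \emph{neutral}. Join the output wire to \emph{false}. For each gate $z=\NAND(x,y)$, consider the triples $(x,z,\mathit{false})$, $(y,z,\mathit{false})$, and $(x,y,z)$. The gate is evaluated correctly exactly if none of them is monochromatic. For each triple, add a triangle whose $i$-th vertex is joined to the $i$-th member of the triple. This triangle has no proper coloring if the triple is monochromatic, and it has two otherwise. The resulting graph $H$ has $O(N)$ edges and $6\cdot8^N\cdot\#C$ proper $3$-colorings.

Call a directed multigraph a \emph{network} if all in-degrees and out-degrees are two. A $3$-coloring of its arcs is \emph{valid} if at each node the incoming arcs have two different colors and the outgoing arcs have the same two colors. Split each node into an entry and an exit, joined by an edge. This turns valid colorings into proper $3$-edge-colorings of a cubic bipartite multigraph. If $X$ is its biadjacency matrix, then their number is $W(X;(1,1,1))\prod_{i,j}X_{i,j}!$. The all-ones $3\times3$ matrix $J_3$ has twelve ordered decompositions into votes, each with three distinct votes, so $R(X\oplus J_3)=2W(X;(1,1,1))$. Hence, one query counts the valid colorings of a network.

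Form a network that has, for each edge $uv$ of $H$, a node with two loops labeled $u$ and $v$. For each vertex $v$, link the loops labeled $v$ in a chain by equality constraints. There are $O(N)$ constraints, and the valid colorings that obey them correspond to the proper colorings of $H$. We implement a constraint by cutting each of its two loops at a new point and inserting a gadget. A gadget has incoming colors $(a,b)$ and outgoing colors $(a',b')$, and we describe it by the $9\times9$ matrix that counts its valid interior colorings. Let $\mathsf I$, $\mathsf S$, and $\mathsf D$ be the indicator matrices of $(a',b')=(a,b)$, of $(a',b')=(b,a)$, and of $a=b=a'=b'$. We would like to insert $\mathsf D$.

We write a node as (incoming arcs; outgoing arcs). The gadget with nodes $(a,x;a',y)$ and $(b,y;b',x)$, which is the four-cycle of \cite{source}, has matrix $\mathsf G=\mathsf I+\mathsf S$. Next, consider the gadget with nodes
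\[
(a,x_1;a',y_1),\qquad(b,x_2;b',y_2),\qquad(y_1,y_2;x_1,x_2).
\]
If $a'=a$, then $y_1=x_1$, $y_2=x_2$, and $b'=b$. It remains to choose $x_1\ne a$ and $x_2\ne b$ with $x_1\ne x_2$, which can be done in two ways if $a=b$ and in three ways otherwise. If $a'\ne a$, then $(a',b')=(b,a)$ and the interior is forced. So the matrix is $\mathsf H=3\mathsf I+\mathsf S-2\mathsf D$.

Put $\mathsf P=(\mathsf I+\mathsf S)/2-\mathsf D$. We have $\mathsf G=2(\mathsf D+\mathsf P)$, $\mathsf{DH}=2\mathsf D$, and $\mathsf{PH}=4\mathsf P$. Connecting gadgets in series therefore gives
\[
\mathsf G\mathsf H^s=2^{s+1}(\mathsf D+2^s\mathsf P).
\]
Divide the constraints into $O(N/k)$ blocks of size at most $k$, and insert $\mathsf D+\zeta_i\mathsf P$ at each constraint of block $i$. The weighted number of valid colorings is a polynomial of degree at most $k$ in each $\zeta_i$. We evaluate it at all points with $\zeta_i\in\{2^0,\dots,2^k\}$, using networks with $O(kN)$ nodes, and interpolate. Its constant term is $6\cdot8^N\cdot\#C$.
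\end{proof}

\subsection{The Proof of Theorem~\ref{thm:main}}

\paragraph{The algorithm.}
Write $E=E(m,n)$, and first let $n\le m!$. By the inequality of arithmetic and geometric means, there are $\prod_{i,j}(X_{i,j}+1)\le(1+n/m)^{m^2}=2^E$ integer matrices $Y$ with $0\le Y\le X$ entrywise. All usable votes are among them. We process these votes one by one and store, for each $Y$, the number of multisets of processed votes with sum $Y$. The stored numbers have $O(nm\log m)\le2^{O(E)}$ bits, so this takes time $2^{O(E)}$.

Now let $n>m!$ and $F=(m-1)!$, so that $2^E=(F+1)^{m^2}$. Let $R_1(D)$ be the number of \emph{sets} of votes with sum $D$. It vanishes unless all entries of $D$ are at most $F$, so we can tabulate it as above in time $2^{O(E)}$. Splitting off one copy of each vote of odd multiplicity gives
\[
R(Y)=\sum_DR_1(D)\,R\bigl((Y-D)/2\bigr),\qquad R(0)=1,
\]
where $(Y-D)/2$ must be nonnegative and integral. By induction, each matrix $Y$ reached from $X$ after $k$ steps satisfies $X_{i,j}/2^k-F\le Y_{i,j}\le X_{i,j}/2^k$. Thus there are $O(\log n)$ levels of recursion, with at most $2^E$ matrices on each. All numbers have $O(m!\log n)$ bits, and part (a) follows.

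\paragraph{The lower bound.}
Suppose that an algorithm as in (b) exists, with $\varepsilon<1$. Let $C$ be a circuit with $N$ gates, where $N$ is large. In polynomial time we find the least $m$ with $E(m,\nu(m))\ge N^{1+\varepsilon}$, and we put $n=\nu(m)$. By regularity, each query with at most $m$ candidates and $n$ voters can be answered in time $2^{O(N^{1-\varepsilon^2})}$. To contradict Weak \#ETH, it suffices to compute $\#C$ from such queries in time $2^{N^{1-\Omega(1)}}$.

If $m\ge N^{1+\varepsilon/2}$, then Proposition~\ref{prop:three} with $k=\lceil N^{\varepsilon/4}\rceil$ does so. Otherwise, $E(m,n)\le2mn$ gives $n\ge N^{\varepsilon/2}/2$. Let $m'\ge m_0$ be least with $c_0L(m',n)\ge N$, and let $n'=\min(n,m'!)$. Then $N^{1/3-o(1)}\le m'\le m$, and minimality gives $E':=E(m',n')=O(N\log N)$. We apply Theorem~\ref{thm:reduction} with $m'$ and $n'$, and we bound the exponent of its running time.

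If $n'\le m'$, then $n'=n$ and $E'\ge m'n$, so the exponent is $O(m'\log m')\le N^{1-\varepsilon/2+o(1)}$. If $n'>m'$, then $E'=\Omega(m'^2\log n'/\log m')$. As $\log n'\le m'\log m'$, the exponent is
\[
O\bigl((m'\log m')^{3/2}\log n'\bigr)=O\bigl(E'\log^{5/2}m'/\sqrt{m'}\bigr)\le N^{5/6+o(1)}.
\]
This completes the proof.\qed

\medskip
The assumption in Theorem~\ref{thm:main}(b) cannot be weakened.

\begin{proposition}\label{prop:converse}
If Weak \#ETH fails, then for some $\varepsilon>0$ the instances with $n\le m$ can be solved in time $2^{O(E(m,n)^{1-\varepsilon})}$.
\end{proposition}

\begin{proof}
Consider a circuit that reads $n$ lists of $m$ candidates each. It checks that each list is a ranking, that the lists are in nondecreasing lexicographic order, and that their $mn$ position--candidate pairs form the multiset given by $X$. It accepts exactly $R(X)$ inputs. With sorting networks \cite{batcher} it has $mn(\log m)^{O(1)}$ gates, and $mn\le E(m,n)$.
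\end{proof}

\section{Encoding Circuits in Position Matrices}\label{sec:encoding}

In this section we prove Theorem~\ref{thm:reduction}. We distribute the circuit among weighted voters, each of whom holds $\Theta(m)$ bits. All voters obey one small test, while the wiring of the circuit is stored in the entries of the matrix. Two voters exchange a bit by competing for the same entries, and the weights allow many pairs of voters to use an entry without interference. Throughout, $M$ is a parameter that will be a constant fraction of $m$.

\subsection{Preparing for the Proof of Theorem~\ref{thm:reduction}}

Our first tool makes groups of anonymous voters act as single weighted voters. If each vote comes in $Q$ variants, then the number of elections is a polynomial in $Q$, and its lowest term comes from the elections with the fewest distinct votes. The degree can be $n$, which is too large for direct interpolation, so we extract this term by divisibility.

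\begin{proposition}\label{prop:weights}
Let $X$ have order $O(M)$, let $K=(K_1,\dots,K_\tau)$ with $\tau\le M^2$, and let $n=\sum_tK_t$ satisfy $2\le n\le M^M$. Then $W(X;K)$ can be computed in time $2^{O(\log n\log M+\log^{5/2}n)}$, using \Real{} queries with $O(M)$ candidates and $n$ voters.
\end{proposition}

\begin{proof}
We may assume that $X$ is a position matrix with $n$ voters, as otherwise $W(X;K)=0$.

We first divide the voters into groups. Take symbols $o,u_1,\dots,u_M,v_1,\dots,v_M$ and distinct pairs $(i_t,j_t)$ for $t=1,\dots,\tau$. Let $B_t$ be the matrix of the permutation that has the cycle $o\to u_{i_t}\to v_{j_t}\to o$ and fixes all other symbols. Put $B=\sum_tK_tB_t$. In the support of $B$, every cycle other than a loop passes through $o$, and $o$ has no loop. So the $B_t$ are the only votes in this support, and each election that realizes $B$ has exactly $K_t$ copies of $B_t$.

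Next, we create the variants. Let $\ell$ be the least prime with $\ell^{\ell^2}>n$. By Bertrand's postulate, $\ell=O(\sqrt{\log n})$ and, as $n\le M^M$, also $\ell=O(\sqrt M)$. Consider the $0/1$ matrix of order $2\ell-1$ whose $i$-th row, $i=1,\dots,2\ell-1$, has ones in the first $\min(\ell-1+i,2\ell-1)$ columns. Its permanent is $\ell^\ell(\ell-1)!$. The direct sum of $\ell$ copies has a permanent $Q$ that is divisible by $\ell^{\ell^2}$. Let $d$ be the order of $X$, and let $J$ be the least integer with $\ell^J>(d!\,Q)^\tau$. Then $J=M^{O(1)}$.

For $1\le y\le J$, the binary expansion of $y$ gives a simple acyclic digraph with $O(\log M)$ arcs and exactly $y$ source--sink paths. Adding loops at the inner nodes and an arc from the sink to the source gives an adjacency matrix with permanent $y$. Its direct sum with the previous matrix is a $0/1$ matrix $H_y$ of order $O(M)$, with $O(\ell^3+\log M)$ ones and permanent $Qy$. Within the stated time we can compute
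\[
g(y)=\sum_YR(B\oplus X\oplus Y),
\]
where $Y$ ranges over the position matrices with $n$ voters whose support lies in that of $H_y$.

Each vote counted here consists of some $B_t$, a vote $P$ of order $d$, and one of the $Qy$ votes in the support of $H_y$. Let $k_{t,P}$ be the number of votes with given $t$ and $P$. Then
\[
g(y)=\sum_{(k_{t,P})}\ \prod_{t,P}\binom{Qy+k_{t,P}-1}{k_{t,P}},
\]
where the sum is over the arrays with $\sum_Pk_{t,P}=K_t$ for each $t$ and $\sum_{t,P}k_{t,P}P=X$. For $k\ge1$,
\[
\binom{Qy+k-1}{k}=\frac{Qy}{k}\prod_{j=1}^{k-1}\Bigl(1+\frac{Qy}{j}\Bigr).
\]
Each array has at least $\tau$ nonzero entries, and those with exactly $\tau$ correspond to the tuples counted by $W(X;K)$. Hence
\[
g(y)=\sum_{e\ge\tau}g_ey^e,\qquad g_\tau=W(X;K)\,Q^\tau\Big/\prod_tK_t.
\]
Let $\mathbb Z_{(\ell)}$ be the ring of rationals with denominators coprime to $\ell$. For $1\le j\le n<\ell^{\ell^2}$ we have $Q/j\in\ell\mathbb Z_{(\ell)}$, so $g_e\in\ell^e\mathbb Z_{(\ell)}$. The integer $\sum_{y=1}^J(-1)^{y-1}\binom Jy y^e$ equals $1$ for $e=0$ and $0$ for $1\le e<J$. Therefore
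\[
\Bigl(\prod_tK_t\Bigr)\sum_{y=1}^J(-1)^{y-1}\binom Jy\frac{g(y)}{y^\tau}\equiv W(X;K)\,Q^\tau\pmod{\ell^J\mathbb Z_{(\ell)}}.
\]
The right-hand side is a nonnegative integer smaller than $\ell^J$, so the congruence determines it.
\end{proof}

Our second tool restricts the votes. Consider a simple bipartite graph with equally many \emph{rows} and \emph{columns}, $O(M)$ of each, and call its edges \emph{cells}. A \emph{marked matching} $\mu$ is a matching, not necessarily perfect, with a bit on each of its cells. We view it as a $0/1$ vector indexed by pairs (cell, bit), and we write $\cov(\mu)$ for the set of vertices that it covers. The \emph{trace} of $\mu$ says for each vertex whether it is covered and, if so, with which bit. A \emph{filter} is a circuit with $O(M)$ gates that accepts or rejects $\mu$ given only its trace. In particular, a filter is not told which row is matched to which column.

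\begin{proposition}\label{prop:filter}
For each such graph and filter there is a function $\gamma$ from covered sets to positive integers, computable in time $2^{O(M)}$, with the following property. Let $K_1,\dots,K_\tau$ be positive integers with sum $n$, none divisible by three, and let $Y$ be a vector indexed by pairs (cell, bit). Then the sum of $\prod_t\gamma(\cov(\mu_t))$ over all tuples of accepted marked matchings with $\sum_tK_t\mu_t=Y$ can be computed in time $(n+1)^{O(M)}$ from values $W(X;K)$, where each $X$ has order $O(M)$.
\end{proposition}

Our third tool is a variant of Bene\v{s} routing \cite{benes}. Let $w,q,p,r$ be powers of two with $r\ge2$, $q\le p$, and $w\le q^4$. Consider the set of \emph{addresses}
\[
Z=[w]\times[q]\times[p]\times[r].
\]
The address $(a,c,i,\rho)$ lies in \emph{layer} $a$, in \emph{word} $(a,c)$, and in \emph{lane} $(i,\rho)$. The following permutations of $Z$ are called \emph{basic}:
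\begin{enumerate}
\item the two \emph{rotations}, which cyclically shift the $\log(pr)$ bits of the lane by $\log r$ places;
\item the \emph{switches}, that is, all permutations that change only $\rho$;
\item the \emph{lifts} $(a,c,i,\rho)\mapsto(\varphi_c(a),c,i,\rho)$, where each $\varphi_c$ is a permutation of $[w]$;
\item the \emph{shear} $(a,c,i,\rho)\mapsto(a,(c+i)\bmod q,i,\rho)$.
\end{enumerate}

\begin{proposition}\label{prop:routing}
There is a constant $c_1\ge2$ such that each permutation of $Z$ is a product of at most $c_1\lceil\log(pr)/\log r\rceil$ basic ones. These can be found in time $|Z|^{O(1)}$.
\end{proposition}

Propositions~\ref{prop:filter} and~\ref{prop:routing} adapt classical constructions, and we prove them in Appendix~\ref{app}.

\subsection{The Proof of Theorem~\ref{thm:reduction}}

Let $w,p,r$ be powers of two with $r\ge2$, and let $M=pr$. Let $T$ be the least power of two with $T\ge c_1\lceil\log M/\log r\rceil$, and put
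\[
q=p/T,\qquad h=\lceil4w/r\rceil,\qquad\Delta=\min\bigl(16^w,(4w+1)^{6h}\bigr).
\]
We assume that
\begin{equation}\label{eq:parameters}
T\le p,\qquad w\le q^4,\qquad4wp\le M^2,\qquad24wp\Delta\le\min(n,M^M),
\end{equation}
and we show how to handle each circuit $C$ with at most $|Z|/4$ gates. We choose the parameters at the end.

\subsubsection*{Construction}

\paragraph{The wiring.}
Divide each word into quadruples of consecutive lanes. Assign a gate to each quadruple, using every gate at least once. Label the four addresses with the gate's two input wires, its output wire, and the output wire of $C$. Let $\pi$ be a permutation of $Z$ whose cycles are the sets of equally labeled addresses. Call $x\colon Z\to\{0,1\}$ \emph{locally correct} if its values $(x_1,x_2,x_3,x_4)$ on each quadruple satisfy $x_3=\NAND(x_1,x_2)$ and $x_4=1$. Then $\#C$ is the number of locally correct $x$ with $x\circ\pi=x$.

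By Proposition~\ref{prop:routing}, after padding with identities, we have
\[
\pi=\pi_{T-1}\cdots\pi_0,\qquad\pi_s=\lambda_s\sigma_s\theta_s,
\]
where $\theta_s$ is a rotation or the identity, $\sigma_s$ is a switch, and $\lambda_s$ is a lift or the shear. We call $s\in[T]$ a \emph{round} and read $s\pm1$ modulo $T$. Note that $T$ is even. If $\lambda_s$ is a lift, we denote its permutations of the layers by $\varphi_{s,c}$. If it is the shear, then each $\varphi_{s,c}$ is the identity.

\paragraph{The grids.}
Grids 1 and 2 are disjoint complete bipartite graphs, each with rows $[p]\times[r]$ and columns $[3p]\times[r]$. The \emph{level} of a row or column is its first coordinate. For each round $s$ and address $z=(a,c,i,\rho)$, we define a cell $\kappa^1_s(z)$ of grid 1 and a cell $\kappa^2_s(z)$ of grid 2. Both lie in column
\[
\bigl(2i+sq+c,\ \psi_{s,a,c,i}(\rho)\bigr),
\]
where the permutations $\psi_{s,a,c,i}$ of $[r]$ are chosen below. The row of $\kappa^1_s(z)$ is the lane of $\sigma_s^{-1}(z)$, and the row of $\kappa^2_s(z)$ is the lane of $z$. Both rows have level $i$. Observe that the two levels of such a cell determine $s$, $c$, and $i$.

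\paragraph{The agents.}
Our weighted voters are called \emph{agents}. Each of them \emph{owns} some cells and has one or two \emph{channels} from $[w]\times\{0,1\}$. We write $\bar s=s\bmod2$. For each round $s$ and word $(a,c)$ there are three agents:
\begin{enumerate}
\item The \emph{reader} $\Rd(s,a,c)$ has channel $(a,\bar s)$. It owns $\kappa^2_{s-1}(\lambda_{s-1}^{-1}(z))$ and $\kappa^1_s(z)$ for all $z$ in the word.
\item The \emph{writer} $\Wr(s,a,c)$ has channel $(a,\bar s)$. It owns $\kappa^1_s(z)$ and $\kappa^2_s(z)$ for all $z$ in the word.
\item The \emph{lifter} $\Lf(s,a,c)$ has channels $(a,\bar s)$ and $(\varphi_{s,c}(a),1-\bar s)$. It owns $\kappa^2_s(z)$ for all $z$ in the word.
\end{enumerate}
There are $\tau=3wp$ agents. For a cell $e$, let $S(e)$ be the set of all channels of its owners.

\begin{claim}\label{cl:geometry}
\textup{(i)} If an agent owns cells in a grid, then they form a matching which, for some strictly increasing function $j$ on $[p]$, matches the $r$ rows of each level $i$ to the $r$ columns of level $j(i)$.

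\textup{(ii)} Fix a grid, a row, a column level, and a channel. Either none or exactly two of the agents with this channel own a cell in this row and column level. In the latter case they own the same cell, and we call them \emph{partners} on it.

\textup{(iii)} The permutations $\psi$ can be chosen in polynomial time so that $|S(e)|\le2h$ for each cell $e$.
\end{claim}

\begin{proof}
(i) Let $s'=(s-1)\bmod T$. For $\Rd(s,a,c)$ in grid 2, we have $j(i)=2i+s'q+c$ if $\lambda_{s'}$ is a lift, and
\begin{equation}\label{eq:shear}
j(i)=2i+s'q+((c-i)\bmod q)
\end{equation}
if it is the shear. In all other cases $j(i)=2i+sq+c$. These functions are strictly increasing, and within a level the rows and the columns are related by a permutation.

(ii) Suppose that some owned cell lies in the given row and column level. This determines $s$, $c$, and $i$. In grid 1, only the channels $(a,\bar s)$ occur, and the two agents are $\Rd(s,a,c)$ and $\Wr(s,a,c)$. In grid 2, let the row be $(i,\rho)$, and let $z_a=(a,c,i,\rho)$. The relevant cells are the $\kappa^2_s(z_a)$. For channel $(a,\bar s)$, the two agents are $\Wr(s,a,c)$ and $\Lf(s,a,c)$. Each other channel equals $(\varphi_{s,c}(a),1-\bar s)$ for a unique $a$. Its two agents are $\Lf(s,a,c)$ and the reader of round $s+1$ whose word contains $\lambda_s(z_a)$.

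(iii) Fix $s$, $c$, and $i$. This selects an $r\times r$ block in each grid, and each layer $a$ places a perfect matching in both blocks. We choose $\psi_{s,a,c,i}$ for $a=0,\dots,w-1$ in turn. Call a cell \emph{full} if it has already been used $h$ times. Each row and each column of a block has at most $w/h\le r/4$ full cells. Allow $\psi_{s,a,c,i}(\rho)=\rho'$ if neither of the two resulting cells is full. The allowed pairs form a bipartite graph with sides of size $r$ and minimum degree at least $r/2$. By Hall's theorem it has a perfect matching, which we take as $\psi_{s,a,c,i}$. In the end each cell is used at most $h$ times, and each use contributes at most two channels.
\end{proof}

\paragraph{The weights.}
We give each channel $\chi$ a value $V_\chi$, by the usual greedy method for Sidon-type sets.

\begin{claim}\label{cl:values}
In time $(w\Delta)^{O(1)}$ we can find integers $V_\chi\equiv1\pmod3$ with $3\Delta\le V_\chi<6\Delta$ such that the following holds. If $|S|\le2h$, each $k_\chi$ is in $\{0,1,2\}$, and $\sum_\chi k_\chi V_\chi=\sum_{\chi\in S}V_\chi$, then $(k_\chi)$ is the indicator vector of $S$.
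\end{claim}

\begin{proof}
For values in this range, the equation forces $\sum_\chi k_\chi\le4h$. So the difference between $(k_\chi)$ and the indicator vector lies in $\{-1,0,1,2\}^{2w}$ and has $1$-norm at most $6h$. There are fewer than $\Delta$ nonzero vectors of this kind, and we need none of them to be orthogonal to $(V_\chi)$. We choose the values one by one, each among $\Delta$ possibilities. A vector excludes at most one possibility, at its last nonzero coordinate, so a choice is always left.
\end{proof}

The weight $K_t$ of agent $t$ is the sum of the values of its channels. No weight is divisible by three, and $\sum_tK_t<24wp\Delta$.

\paragraph{The target.}
We add a complete \emph{name grid} with $M$ rows and $M$ columns, and $4M$ isolated rows to balance the graph. An agent's kind and its triple $(s,a,c)$ form a string of $2+\log(wp)\le2\log M$ bits. After padding with zeros, the two halves of this string specify a cell of the name grid, which is the agent's \emph{name}. We put $Y(e,0)=K_t$ if $e$ is the name of $t$, and we let all other entries of $Y$ on the name grid be zero. For each cell $e$ of grid 1 or 2, we put
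\[
Y(e,0)=Y(e,1)=\sum_{\chi\in S(e)}V_\chi.
\]
By Claim~\ref{cl:geometry}(ii), each of the latter cells satisfies
\begin{equation}\label{eq:load}
Y(e,0)+Y(e,1)=\sum_{t\text{ owns }e}K_t.
\end{equation}

\paragraph{The filter.}
The filter accepts a marked matching if all of the following hold:
\begin{enumerate}
\item Exactly one row and one column of the name grid are covered, with bit $0$, and they specify the name of an agent $t$.
\item In grids 1 and 2, the covered vertices are exactly those of the cells that $t$ owns.
\item If $t$ is a reader of round $s$, then for each lane $u$ the bit at row $\theta_s(u)$ of grid 1 equals the bit at row $u$ of grid 2. If $s=0$, then the bits at the rows of grid 2 also satisfy the conditions of local correctness.
\item If $t$ is a writer, then corresponding covered columns of grids 1 and 2 carry equal bits.
\end{enumerate}
Let us check that $O(M)$ gates suffice. Standard linear-size circuits test the name grid and convert its covered row and column to binary. Then $(\log M)^{O(1)}$ gates compute the kind of $t$, the numbers $s$ and $c$, the kinds of $\theta_s$ and $\lambda_{s-1}$ (from a table with $T$ entries), and the levels $j(0)$ and $j(p-1)$ for each grid. The column levels to be covered are the integers $j$ between $j(0)$ and $j(p-1)$ that have the parity of $j(0)$, except in case~\eqref{eq:shear}, where they are those with
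\[
(s'q+2c-j)\bmod2q<q.
\]
Indeed, if we write $i=c+kq-b$ with $k\in\mathbb Z$ and $b\in[q]$, then \eqref{eq:shear} becomes $j(i)=s'q+2c+2kq-b$. The indicator vector of an interval or a cyclic interval can be computed from its endpoints by a circuit of size linear in the length of the vector. As $2q$ does not depend on $t$, Condition~2 takes $O(M)$ gates. Conditions~3 and~4 involve only a constant number of fixed wirings.

\subsubsection*{Correctness}

Consider accepted marked matchings $\mu_1,\dots,\mu_\tau$ with $\sum_tK_t\mu_t=Y$. Each uses one name, and all $\tau$ names must be used. So the names are assigned by a permutation of the agents that preserves their weights. Let $\Lambda$ be the number of such permutations, which is a product of factorials. All of them give the same number of tuples, so it suffices to study the case where $\mu_t$ carries the name of $t$.

The filter does not see which cells are used in grids 1 and 2. The next claim shows that these are forced nonetheless. Its first step resembles the additivity criterion for uniqueness in discrete tomography \cite{flrs}.

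\begin{claim}\label{cl:rigid}
Let each $\mu_t$ be accepted and carry the name of $t$. Then $\sum_tK_t\mu_t=Y$ if and only if, in grids 1 and 2, each $\mu_t$ uses exactly the cells that $t$ owns, and partners on a cell give it opposite bits.
\end{claim}

\begin{proof}
The ``if'' direction follows from Claim~\ref{cl:geometry}(ii) and the definition of $Y$. For the other one, let the \emph{score} of a cell be the product of its two levels, and let the score of a matching be the sum over its cells. Suppose that a matching has, in one grid, cells with levels $(i,j)$ and $(i',j')$, where $i<i'$ and $j>j'$. Then exchanging their columns raises the score by $(i'-i)(j-j')>0$. Hence, by Claim~\ref{cl:geometry}(i), among the matchings that satisfy Condition~2 for $t$, the score is maximal exactly for those that, in each grid, match each row level $i$ to column level $j(i)$. The cells that $t$ owns form one of these.

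By \eqref{eq:load}, the $K_t$-weighted total score of the $\mu_t$ equals that of the owned cells. So each $\mu_t$ has maximal score. In other words,
\begin{quote}
$(*)$ whenever $\mu_t$ uses a cell of grid 1 or 2, agent $t$ owns a cell in the same row and column level.
\end{quote}
Fix a cell $e$ and a bit $b$. Let $k_\chi$ be the number of agents with channel $\chi$ that use $e$ with bit $b$. By $(*)$ and Claim~\ref{cl:geometry}(ii), $k_\chi\le2$. Since $\sum_\chi k_\chi V_\chi=Y(e,b)$, Claims~\ref{cl:geometry}(iii) and~\ref{cl:values} show that $k_\chi=1$ for $\chi\in S(e)$ and $k_\chi=0$ otherwise.

Now let $t$ use $e$, and let $\chi$ be a channel of $t$. Then $\chi\in S(e)$, so some agent with channel $\chi$ owns $e$. By $(*)$ and Claim~\ref{cl:geometry}(ii), so does $t$. Given Condition~2, $t$ thus uses exactly its own cells. Finally, $k_\chi=1$ holds for both bits, so partners choose opposite bits.
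\end{proof}

It remains to count the ways of choosing the bits. For an address $z$ in word $(a,c)$ and lane $u$, let $x_s(z)$ be the bit of $\Rd(s,a,c)$ at row $u$ of grid 2. Put $z'=\sigma_s\theta_s(z)$. By Condition~3, this reader puts $x_s(z)$ on $\kappa^1_s(z')$. Its partner $\Wr(s,a,c)$ puts $1-x_s(z)$ on this cell and, by Condition~4, on $\kappa^2_s(z')$. Then $\Lf(s,a,c)$ puts $x_s(z)$ on $\kappa^2_s(z')$, and its partner from round $s+1$ puts $1-x_s(z)$ there. That is,
\[
x_{s+1}(\pi_s(z))=1-x_s(z).
\]
As $s$ and $z$ vary, these steps account for every bit of every agent, and for every constraint other than the local correctness of $x_0$. So $x_0$ determines all the bits. Since $T$ is even, they are consistent around the cycle of rounds exactly if $x_0\circ\pi=x_0$. There are therefore $\#C$ choices.

By Conditions~1 and~2, the set $\cov(\mu_t)$ is a known set $U_t$ that depends only on $t$. Consequently, the sum in Proposition~\ref{prop:filter} equals
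\[
\Lambda\cdot\prod_t\gamma(U_t)\cdot\#C.
\]
By \eqref{eq:parameters}, Propositions~\ref{prop:filter} and~\ref{prop:weights} apply. They give $\#C$ in time $2^{O(M\log n+\log^{5/2}n)}$. Each query has at most $n$ voters and at most $c_2M$ candidates, for an absolute constant $c_2\ge1$.

\subsubsection*{Choosing the Parameters}

Let $M$ be the largest power of four with $c_2M\le m$. The number of gates that we can handle is
\[
\frac{|Z|}4=\frac{wpM}{4T}=\Theta\Bigl(\frac{wpm\log r}{\log m}\Bigr).
\]
We need to satisfy \eqref{eq:parameters} and make this number $\Omega(L(m,n))$. We take $m_0$ and $n_0$ sufficiently large.

\paragraph{Case 1: $n\le2^{\sqrt m}$.}
Let $p$ be the largest power of two with $p\le\min(n/1000,M/2)$, and let $r=M/p$. Let $w$ be the largest power of two with $24p\cdot32^w\le n$. Then $1\le w\le\sqrt m$, so $4wp\le M^2$. Moreover, $24wp\Delta\le24p\cdot32^w\le n\le M^M$. If $p\le\sqrt M$, then $T=O(1)$ and $T\le p$ by the choice of $n_0$. Otherwise, $T=O(\log M)$ and again $T\le p$.

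If $p<M/2$, then $n<2000p$, so $w=1\le q^4$ and $p=\Theta(n)$. If $p=M/2$, then $r=2$, $n=\Omega(m)$, and $q=\Omega(m/\log m)$, so $w\le q^4$ as well. In both situations,
\[
wp=\Theta\bigl(m\log(1+n/m)\bigr),\qquad\log r=\Theta\bigl(\log(2+m/n)\bigr).
\]
Hence $|Z|=\Theta(L(m,n))$.

\paragraph{Case 2: $2^{\sqrt m}<n\le m!$.}
Let $n_*=\min(n,M^M)$, so that $n_*>2^{\sqrt m}$ and $\log n_*=\Theta(\log n)$. Let $p=r=\sqrt M$, which gives $T=O(1)$. Let $w$ be the largest power of two with
\[
w\le\frac{r\log n_*}{100\log M}.
\]
Then $w\le M^{3/2}/100$, so the first three inequalities of \eqref{eq:parameters} hold. Further, $h\le1+\log n_*/(25\log M)$ and $\Delta\le M^{12h}\le M^{12}n_*^{12/25}$. Thus $24wp\Delta\le6M^{14}n_*^{12/25}\le n_*$. Finally, $|Z|=\Theta(m^2\log n/\log m)=\Theta(L(m,n))$. This completes the proof.\qed

\section{Conclusions}

We have shown that (i) position matrices encode circuits almost as large as the exponent of dynamic programming, and that (ii) under Weak \#ETH the optimal exponent for \Real{} is $E(m,n)^{1-o(1)}$, which grows from linear to cubic in $m$ as voters are added.

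We have not determined the exponent up to a constant factor. In particular, for $n\ge m$ a factor of $\log m$ separates the number of encoded gates from $E(m,n)$. Removing it seems to require compressing circuits. A position matrix with $n\le m!$ voters can be described with $O(L(m,n)\log m)$ bits, and this is already the usual description length of a circuit with $L(m,n)$ gates; see \cite{compression} for a discussion of this obstacle. We also leave open whether Proposition~\ref{prop:converse} extends to elections with many more voters than candidates.

\begin{thebibliography}{99}\small
\bibitem{batcher} K.~Batcher. Sorting networks and their applications. \emph{AFIPS Spring Joint Computer Conference}, 1968.
\bibitem{benes} V.~Bene\v{s}. \emph{Mathematical Theory of Connecting Networks and Telephone Traffic}. Academic Press, 1965.
\bibitem{compass} N.~Boehmer, R.~Bredereck, P.~Faliszewski, R.~Niedermeier, and S.~Szufa. Putting a compass on the map of elections. \emph{IJCAI}, 2021.
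\bibitem{source} N.~Boehmer, J.-Y.~Cai, P.~Faliszewski, A.~Z.~Fan, \L.~Janeczko, A.~Kaczmarczyk, and T.~W\k{a}s. Properties of position matrices and their elections. \emph{AAAI}, 2023. arXiv:2303.02538.
\bibitem{compression} G.~Braulov, N.~Chukhin, A.~Kulikov, and I.~Mihajlin. Complexity of the graph homomorphism problem w.r.t.\ degeneracy. arXiv:2607.09377, 2026.
\bibitem{cgw} J.-Y.~Cai, H.~Guo, and T.~Williams. The complexity of counting edge colorings and a dichotomy for some higher domain Holant problems. \emph{Research in the Mathematical Sciences} 3, 2016.
\bibitem{claude} Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, 2026.
\bibitem{block} R.~Curticapean. Block interpolation: A framework for tight exponential-time counting complexity. \emph{Information and Computation} 261, 2018.
\bibitem{dadush} D.~Dadush, A.~D\"urr, T.~Hamm, J.~Schmidt, and K.~W\k{e}grzycki. A simple algorithm for counting solutions to integer programs. arXiv:2610.19200, 2026.
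\bibitem{dell} H.~Dell, T.~Husfeldt, D.~Marx, N.~Taslaman, and M.~Wahl\'en. Exponential time complexity of the permanent and the Tutte polynomial. \emph{ACM Transactions on Algorithms} 10(4), 2014.
\bibitem{flrs} P.~Fishburn, J.~Lagarias, J.~Reeds, and L.~Shepp. Sets uniquely determined by projections on axes II: Discrete case. \emph{Discrete Mathematics} 91, 1991.
\bibitem{gg} O.~Gabber and Z.~Galil. Explicit constructions of linear-sized superconcentrators. \emph{Journal of Computer and System Sciences} 22, 1981.
\bibitem{kpw} D.~Knop, M.~Pilipczuk, and M.~Wrochna. Tight complexity lower bounds for integer linear programming with few constraints. arXiv:1811.01296, 2018.
\bibitem{ks} \L.~Kowalik and A.~Soca{\l}a. Tight lower bounds for list edge coloring. \emph{SWAT}, 2018.
\bibitem{sh} MIT Hardness Group, J.~Brunner, E.~Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.
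\bibitem{openai} OpenAI. The exponential time hypothesis is false. Preprint, 2026.
\bibitem{ring} A refutation of \#ETH via ring CSPs, and its algorithmic consequences. arXiv:2612.34699, 2026.
\bibitem{map} S.~Szufa, P.~Faliszewski, P.~Skowron, A.~Slinko, and N.~Talmon. Drawing a map of elections in the space of statistical cultures. \emph{AAMAS}, 2020.
\bibitem{valiant} L.~Valiant. The complexity of computing the permanent. \emph{Theoretical Computer Science} 8, 1979.
\end{thebibliography}

\appendix
\section{Additional Material for Section~\ref{sec:encoding}}\label{app}

\subsection{Proof of Proposition~\ref{prop:filter}}

The \emph{permanent} of an edge-weighted bipartite multigraph is the sum, over its perfect matchings, of the products of their weights. We build a multigraph with $O(M)$ vertices, one \emph{data edge} of indeterminate weight $x_{e,b}$ for each cell $e$ and bit $b$, and $O(M)$ \emph{auxiliary edges}. Its permanent will be
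\begin{equation}\label{eq:permanent}
\Phi(x)=\sum_{\mu\text{ accepted}}\gamma(\cov(\mu))\,x^\mu.
\end{equation}

\paragraph{Completing a marked matching.}
Let $k$ be the number of rows. We use the following result of Gabber and Galil \cite{gg}. One can construct in polynomial time an acyclic digraph with $k$ input nodes, $k$ output nodes, and $O(k)$ nodes and arcs, in which every set of inputs can be joined to every equally large set of outputs by node-disjoint paths. We may assume that inputs have no incoming arcs and outputs have no outgoing ones. Replace each node $g$ by a column $g^-$ and a row $g^+$, joined by an edge, and each arc $(g,g')$ by the edge $g^+g'^-$. Associate the inputs with the rows of the given graph, and the outputs with its columns. For a vertex $v$ with associated node $g$, let $v''=g^-$ if $v$ is a row, and $v''=g^+$ if it is a column.

Replace each vertex $v$ of the given graph by two copies $v_0,v_1$. For each cell $e=uv$ and bit $b$, add the data edge $u_bv_b$. For each $v$, add a new vertex $v'$ on the opposite side and the edges $v'v_0$, $v'v_1$, and $v''v_1$.

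In a perfect matching, $v'$ takes one of $v_0,v_1$, so the data edges form a marked matching $\mu$. If $\mu$ covers $v$ with bit $b$, then $v'$ takes $v_{1-b}$. If it does not cover $v$, then the edges $v'v_0$ and $v''v_1$ are used. Thus the edges $v'v_1$ and $v''v_1$ reveal the trace at $v$. The ways of matching the remaining vertices correspond to the systems of disjoint paths from the inputs of the uncovered rows to the outputs of the uncovered columns. Their number $\gamma_0(\cov(\mu))$ is positive, and exhaustive search finds it in time $2^{O(M)}$.

\paragraph{Tying two edges.}
We use an equality gadget in the style of Valiant \cite{valiant} and Dell et al.\ \cite{dell}. Let $u_1v_1$ and $u_2v_2$ be auxiliary edges with their own indeterminate weights $y_1$ and $y_2$, where $u_1,u_2$ are rows. Delete them. Add rows $a_1,a_2,a_3$ and columns $b_1,b_2,b_3$, joined with weights
\[
\begin{pmatrix}1&1&1\\1&1&1\\1&1&-1\end{pmatrix}.
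\]
Add the edges $u_1b_1$, $u_2b_2$, $a_1v_1$, and $a_2v_2$, with weights $y_1$, $y_2$, $1$, and $-2$. A perfect matching uses as many of the first two edges as of the last two. If it uses none, then the gadget contributes the permanent of the above matrix, which is $2$. If it uses one of each pair, then the remaining $2\times2$ matrix has permanent $0$. If it uses all four, then the contribution is $2y_1y_2$. So the operation doubles the monomials that contain both or neither of $y_1,y_2$, and deletes the others. Each $y_i$ is still the weight of exactly one edge, so ties can be applied repeatedly.

\paragraph{Running the filter.}
We describe the filter by equations in $0/1$ variables. For each wire $a$, take $a+\bar a=1$. For each gate $c=\NAND(a,b)$, take four new variables and the equations
\[
g_{00}+g_{01}+g_{10}+g_{11}=1,\quad g_{10}+g_{11}+\bar a=1,\quad g_{01}+g_{11}+\bar b=1,\quad g_{11}+c=1.
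\]
Add the equation that the output is $1$. An accepted input extends to exactly one solution, and a rejected one to none. For each equation, add a row and a column, joined by one parallel edge per term. Tie all the edges of each variable in a chain. Tie the input variables to the edges that reveal the trace; converting the encoding of the trace takes $O(1)$ gates per vertex. Then set all auxiliary indeterminates to $1$. With $f=O(M)$ ties in total, we obtain \eqref{eq:permanent} for $\gamma=2^f\gamma_0$.

\paragraph{Removing the edge weights.}
The auxiliary weights are $1$, $-1$, and $-2$. Let $\omega$ be a primitive cube root of unity. Replace each edge of weight $-1$ by two parallel edges of weights $\omega$ and $\omega^2$, and each edge of weight $-2$ by two such pairs. Next, replace each auxiliary edge by a path of three edges, of which the first keeps the weight and the others have weight $1$. The graph is now simple, and it still has $O(M)$ vertices and auxiliary edges. Denote the weight of its edge $e$ by $\mathrm{wt}(e)$.

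As $K_t$ is not divisible by three, we have $\omega^{K_t}+\omega^{2K_t}=-1$. So if we raise all weights to the power $K_t$, then the permanent becomes $\Phi(x^{K_t})$, where the power is taken coordinatewise. Multiplying over $t$ gives
\[
\prod_t\Phi(x^{K_t})=\sum_XW(X;K)\prod_e\mathrm{wt}(e)^{X_e},
\]
where $X$ ranges over the position matrices with $n$ voters that are supported on the graph. The sum that we seek is the coefficient of $x^Y$. To obtain it, we fix $X$ to equal $Y$ on the data edges, enumerate its $(n+1)^{O(M)}$ possible values on the auxiliary edges, and add up the terms exactly in $\mathbb Z[\omega]$.\qed

\subsection{Proof of Proposition~\ref{prop:routing}}

We use two facts about a permutation $\pi$ of a product $A\times U$.

\emph{Fact 1: $\pi$ is a product of three permutations, of which the outer two change only the first coordinate and the middle one changes only the second.} Take two copies of $U$, and for each element $z$ join the second coordinate of $z$ to that of $\pi(z)$. This bipartite multigraph is $|A|$-regular, so by K\H{o}nig's theorem we can find a proper edge coloring with color set $A$ in polynomial time. Move each $z$ by setting its first coordinate to its color, then correcting the second coordinate, and then correcting the first.

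By iteration, a permutation of a product of $d$ sets is a product of $2d-1$ permutations that change only coordinates $1,2,\dots,d,\dots,2,1$, respectively.

Call the sets $\{a\}\times U$ \emph{fibers}. Call a permutation \emph{balanced} if it sends exactly $|U|/|A|$ elements of each fiber to each fiber.

\emph{Fact 2: If $\beta$ is balanced, then $\pi=\alpha_1\beta\alpha_2\beta\alpha_3$, where the $\alpha_i$ preserve each fiber.} Write $U=A\times U'$, and let $\beta_0$ exchange the two $A$-coordinates. By Fact~1 with the roles reversed, $\pi=\alpha\delta\alpha'$, where $\alpha$ and $\alpha'$ preserve the fibers and $\delta$ changes only the first coordinate. We have $\delta=\beta_0(\beta_0\delta\beta_0)\beta_0$, and the middle factor preserves the fibers. Finally, $\beta_0$ and $\beta$ send equally many elements from each fiber to each fiber, so $\beta_0=\alpha''\beta\alpha'''$ for some fiber-preserving $\alpha''$ and $\alpha'''$.

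We now apply these facts to $Z$, simultaneously for all values of the coordinates that stay fixed. Let $d=\lceil\log(pr)/\log r\rceil$.

First, suppose that $\pi$ preserves each word. Starting from the bits of $\rho$, cut the bits of the lane into consecutive groups $0,\dots,d-1$, each of size $\log r$, except that the last may be shorter. Let $\theta$ be the rotation that moves group $1$ into the place of $\rho$. A permutation that changes only group $k$ has the form $\theta^{-k}\sigma\theta^k$, where $\sigma$ is a switch. In the product given by the iterated Fact~1, neighboring powers of $\theta$ reduce to $\theta^{\pm1}$. So $O(d)$ basic permutations suffice.

Second, suppose that $\pi$ preserves each layer. Since $q$ divides $p$, the shear is balanced for $A=[q]$ and $U=[p]\times[r]$. By Fact~2, $\pi$ is a product of two shears and three permutations that preserve each word.

Finally, let $\pi$ be arbitrary. As $w\le q^4$, we can split the layer into four coordinates, each with a range $A$ whose size divides $q$. We treat $U=[q]\times[p]\times[r]$ as a fifth coordinate. By Fact~1, $\pi$ is a product of nine permutations, each of which preserves the layers or changes only one of the four coordinates. For such a coordinate, the lift that adds $c$ to it modulo $|A|$ is balanced on $A\times U$. So by Fact~2, each factor of the latter kind is a product of two lifts and three permutations that preserve the layers. Altogether, we use $O(d)$ basic permutations, and each step takes polynomial time.\qed

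\end{document}
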